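\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\eps}{\varepsilon}
\newcommand{\diver}{\mathrm{div}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}

\title{\textbf{On the failure of the Bombieri--De Giorgi--Miranda\\ gradient estimate on Carnot groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{a priori} estimates and Liouville theorems for the equation
$$
\diver_0\left(\frac{\nabla_0u}{\sqrt{1+|\nabla_0u|^2}}\right)=0
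$$
on Carnot groups. The main result is that the exponential gradient estimate of Bombieri, De Giorgi and Miranda is false in this setting: on a free group of step $7$ there are smooth solutions in the unit ball with $|u|\le H$ and $|\nabla_0u|\ge\exp(cH^{4/3})$ at the center. The estimate also fails for every left-invariant Riemannian metric on that group. Nevertheless, on every Carnot group, entire solutions whose negative part grows sublinearly are constant.
\end{abstract}

\section{Introduction}

The mean curvature operator is, with the $p$-Laplacian, the basic model in the theory of quasilinear inequalities
\begin{equation}\label{coercive}
\Delta^\varphi u\ge b(x)f(u)l(|\nabla u|).
\end{equation}
On Carnot groups, Albanese, Mari and Rigoli \cite{AMR} obtained sharp upper bounds and Liouville theorems for \eqref{coercive}, with particular attention to this operator. Their results need $f$ to be positive at infinity, so they do not apply to minimal graphs. In Euclidean space, minimal graphs are handled by an interior gradient estimate. The aim of this paper is to find out whether that estimate, and the Liouville theorem it implies, carry over to Carnot groups.

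We first fix the setting, see \cite{BLU} for details. A Carnot group $\GG$ is a connected, simply connected Lie group whose Lie algebra $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_k$ satisfies $[\mathfrak g_1,\mathfrak g_j]=\mathfrak g_{j+1}$, with $\mathfrak g_{k+1}=0$. Its homogeneous dimension is $Q=\sum j\dim\mathfrak g_j$. An orthonormal basis $E_1,\dots,E_m$ of $\mathfrak g_1$, seen as left-invariant fields, defines
$$
\nabla_0u=(E_1u,\dots,E_mu),\qquad \diver_0Y=\sum_iE_iY_i .
$$
We write $r(x)$ for the Carnot--Carath\'eodory distance from the identity $o$, $B_R(x)$ for its balls, and $B_R=B_R(o)$. The first-layer coordinates $z:\GG\to\R^m$ satisfy $E_iz_j=\delta_{ij}$. We consider smooth solutions of
\begin{equation}\label{MS}\tag{MS}
\diver_0\left(\frac{\nabla_0u}{\sqrt{1+|\nabla_0u|^2}}\right)=0,
\end{equation}
that is, minimal graphs in $\GG\times\R$. The equation is preserved by left translations and by the scaling $u\mapsto R^{-1}u\circ\delta_R$, where $\delta_R$ are the dilations of $\GG$.

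For $\GG=\R^n$ one has the following classical result, due to Finn when $n=2$.

\begin{theorem}[\cite{Finn, BDM}]\label{teo_BDM}
There exists $C=C(n)$ such that each solution of \eqref{MS} on $B_R\subset\R^n$ satisfies
\begin{equation}\label{BDM}
|\nabla u(o)|\le C\exp\left(C\,\frac{u(o)-\inf_{B_R}u}{R}\right).
\end{equation}
\end{theorem}

Finn also showed that the exponential is sharp. Together with Moser's theorem \cite{Moser}, \eqref{BDM} implies that entire solutions whose negative part $u_-$ is $o(|x|)$ are constant. This leads to two problems:
\begin{itemize}
\item[(A)] does \eqref{BDM} hold on every Carnot group, with a constant depending on the group?
\item[(B)] are entire solutions of \eqref{MS} with $u_-=o(r)$ constant on every Carnot group?
\end{itemize}

We briefly describe what is known. On Riemannian manifolds, local gradient estimates under curvature bounds can be found in \cite{Spruck, RSS, LiXu}. When the Ricci curvature is non-negative, the Liouville theorem was proved for positive solutions in \cite{CMMR, Ding1}, for $u_-=O(r/\log r)$ in \cite{CMR}, and for $u_-=o(r)$ in \cite{Ding2}. Moreover, Ding \cite{Ding1} showed that volume doubling and the $(1,1)$-Poincar\'e inequality suffice in the case of positive solutions. In Euclidean space, De Filippis \cite{DF} recently showed that interior gradient bounds break down for equations more degenerate than \eqref{MS}.

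On Carnot groups, Capogna, Citti and Manfredini \cite{CCM1, CCM2} used right-invariant derivatives to bound the gradient of graphs in terms of initial and boundary data. Pozuelo and Verzellesi \cite{PV} studied $t$-graphs of prescribed mean curvature in Heisenberg groups. The Liouville theorems for $f\equiv0$ reviewed in \cite{AMR} require the growth exponent $p$ of the operator to be at least $Q$, while $p\le2$ for \eqref{MS}. We know of no earlier answer to (A) or (B).

Our main theorem answers (A) in the negative.

\begin{theorem}\label{teo_main}
There exist $m\in\mathbb N$ and $c,H_0>0$ with the following property. Let $\GG$ be the free Carnot group of step $7$ with $m$ generators. For each $H\ge H_0$ there is a solution $u\in C^\infty(B_1)$ of \eqref{MS} such that
\begin{equation}\label{counter}
|u|\le H\quad\text{on }B_1,\qquad |\nabla_0u(o)|\ge\exp\big(cH^{4/3}\big).
\end{equation}
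In particular, \eqref{BDM} fails on $\GG$ for every constant $C$.
\end{theorem}

The failure is not due to the degeneracy of the sub-Riemannian metric, as the same construction shows.

\begin{corollary}\label{cor_riem}
Endow the group $\GG$ of Theorem \ref{teo_main} with any left-invariant Riemannian metric. For each $H\ge H_0$ and each sufficiently large $L$, there is a smooth solution of the Riemannian minimal surface equation on the geodesic ball of radius $L$ about $o$ such that
$$
|u|\le HL,\qquad |\nabla u(o)|\ge\exp\big(cH^{4/3}\big).
$$
\end{corollary}

\begin{remark}
\emph{The manifolds in Corollary \ref{cor_riem} are homogeneous and doubling, they support the $(1,1)$-Poincar\'e inequality, and their harmonic functions obey the scale-invariant gradient estimate, see \cite{SC}. Hence these properties together do not imply \eqref{BDM}, although they imply the Liouville theorem of \cite{Ding1}.}
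\end{remark}

The second theorem answers (B) in the positive, without restrictions on the step or on $Q$. It also shows that the largeness of $H$ in \eqref{counter} is essential.

\begin{theorem}\label{teo_slow}
Let $\GG$ be a Carnot group. There exist $\eps_0,C>0$ such that each solution of \eqref{MS} on $B_R$ with $u\ge u(o)-\eps_0R$ satisfies $|\nabla_0u(o)|\le1$ and
\begin{equation}\label{taylor}
\big|u-u(o)-\nabla_0u(o)\cdot z\big|\le CR^{-1/2}r^{3/2}\qquad\text{on }B_{R/4}.
\end{equation}
Consequently, an entire solution with
$$
\liminf_{R\to+\infty}\frac1R\sup_{B_R}u_-<\eps_0
$$
is an affine function of $z$, and it is constant if this lower limit is zero.
\end{theorem}

The growth $o(r)$ for constancy is sharp, since the coordinates $z_j$ solve \eqref{MS}. The proof of Theorem \ref{teo_slow} adapts known tools: De Giorgi's iteration, a density estimate as in \cite{Ding1}, and the small perturbation scheme of Savin \cite{Savin}.

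The new idea is in Theorem \ref{teo_main}. We exhibit an explicit minimal hypersurface, in a quotient of $\GG$, that contains an invariant flat along which the linearized operator has a \emph{constant drift}. Consider a steep graph close to the vertical cylinder over this hypersurface, in a region of size $R$. Estimate \eqref{BDM} would allow its level sets to approach each other at an exponential rate of order at most $1/R$ per unit height. Near the flat, the drift permits a rate independent of $R$. Everything is then proved by barriers. The homogeneous barrier of Lemma \ref{lem_inner} was suggested by the theory of moment Lyapunov exponents \cite{BS}, of which no result is used.

\begin{remark}
\emph{Theorem \ref{teo_main} does not exclude an interior estimate with faster growth in $H$, and we do not prove one. We do not claim that the exponent $4/3$ or the step $7$ is optimal.}
\end{remark}

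The paper ends with an appendix on the form of Perron's method that turns our barriers into smooth solutions.

\section{Proof of Theorem \ref{teo_main}}

Set $d=256$. We work on $\R^{d+5}$, with coordinates $(x,t)$, where
$$
x=(y,\tau,s,\xi)\in\R\times\R^d\times\R\times\R^2,\qquad t\in\R .
$$
Define
$$
b=\frac{|\tau|^2}{d+2},\qquad q=y^2+b,\qquad D=1+q,\qquad\lambda=D^{3/2}.
$$
The polynomial
$$
P=2q^2+q^3+\frac2d\,y^2b+\frac{2d-1}{d^2}\,b^2
$$
has non-negative coefficients in the variables $y^2,\tau_j^2$. Therefore $P=\sum_{a=d+4}^{A}N_a^2$, where each $N_a$ is a multiple of a monomial in $(y,\tau)$ of degree $2$ or $3$. We complete the list as follows:
$$
\begin{array}{lll}
V_0=\partial_y, & N_0=D-b/d; &\\[0.1cm]
V_j=d^{-1/2}y\,\partial_{\tau_j},\quad & N_j=d^{-1/2}\tau_j, & 1\le j\le d;\\[0.1cm]
V_{d+1}=\partial_s, & N_{d+1}=y;&\\[0.1cm]
V_{d+1+i}=\partial_{\xi_i}, & N_{d+1+i}=0,\quad & i=1,2;\\[0.1cm]
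V_a=0, & & d+4\le a\le A .
\end{array}
$$
Our model is given by the divergence-free fields $X_a=V_a+N_a\partial_t$, $0\le a\le A$. For a finite family $\mathcal F$ of vector fields we write
$$
\cQ_{\mathcal F}u=\sum_{F\in\mathcal F}F\left(\frac{Fu}{W}\right),\qquad W^2=1+\sum_{F\in\mathcal F}(Fu)^2,
$$
and $\cQ_0$ for the operator of the family $\{X_a\}$. The first lemma says that the hyperplanes $\{t=\mathrm{const}\}$ are minimal.

\begin{lemma}\label{lem_minimal}
It holds $\sum N_a^2=\lambda^2$ and, setting $\nu_a=N_a/\lambda$,
\begin{equation}\label{minimal}
\sum_aV_a\nu_a=0,\qquad\sum_a\nu_aV_a\lambda=3y .
\end{equation}
\end{lemma}

\begin{proof}
We compute
$$
D^3-N_0^2=D^2q+\frac{2Db}{d}-\frac{b^2}{d^2}=y^2+\Big(1+\frac2d\Big)b+P,
$$
and $(1+2/d)b=\sum_{j=1}^dN_j^2$. This is the first assertion. Next,
$$
\nu_0=D^{-1/2}-\frac bdD^{-3/2}=\frac1d\sum_{j=1}^d\partial_{\tau_j}\big(\tau_jD^{-1/2}\big),
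$$
whence
$$
\partial_y\nu_0=-\frac yd\sum_{j=1}^d\partial_{\tau_j}\big(\tau_jD^{-3/2}\big)=-\sum_{j=1}^dV_j\nu_j .
$$
Since $V_a\nu_a=0$ for $a>d$, the first identity in \eqref{minimal} follows. It implies $\sum\nu_aV_a\lambda=\sum V_aN_a=2y+y$.
\end{proof}

We describe barriers through their level sets $\{t=\psi(x,h)\}$, where $h$ is the height. Add one more index $*$, with $V_*=\partial_h$ and $N_*=0$, and define
$$
p_a=N_a-V_a\psi,\qquad\cM\psi=\sum_aV_a\left(\frac{p_a}{|p|}\right),
$$
where $a$ now runs over $0,\dots,A,*$.

\begin{lemma}\label{lem_M}
Let $\psi$ be smooth with $\partial_h\psi>0$, and let $v(x,t)$ be defined by $t=\psi(x,v)$. Then $\cQ_0v=\cM\psi$, the latter evaluated at $h=v$. If $\psi$ depends only on $(\xi,h)\in\R^3$, then
\begin{equation}\label{Mouter}
|p|^3\cM\psi=-\lambda^2\Delta\psi-g^2\Delta_\perp\psi+3yg^2,
\end{equation}
where $g=|\nabla\psi|$, $\Delta$ is the Laplacian of $\R^3$, and $\Delta_\perp\psi$ is the trace of the Hessian of $\psi$ on the plane orthogonal to $\nabla\psi$.
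\end{lemma}

\begin{proof}
Put $n=p/|p|$. Applying $X_a$ to $t=\psi(x,v)$ gives $X_av=-n_a/n_*$. Since $n_*<0$, we get $X_av/W=n_a$. Hence, using $|n|=1$,
$$
\cQ_0v=\sum_{a\ne*}\Big(V_an_a-\frac{n_a}{n_*}\partial_hn_a\Big)=\sum_{a\ne*}V_an_a+\partial_hn_*=\cM\psi .
$$
If $\psi=\psi(\xi,h)$, then $|p|^2=\lambda^2+g^2$. By \eqref{minimal},
$$
\sum_aV_a\frac{N_a}{|p|}=\sum_a\nu_aV_a\frac{\lambda}{|p|}=\frac{3yg^2}{|p|^3}.
$$
The remaining terms are $-\diver_{(\xi,h)}(\nabla\psi/|p|)=-|p|^{-3}(\lambda^2\Delta\psi+g^2\Delta_\perp\psi)$.
\end{proof}

The next barrier is the core of the proof. It lives near the flat $\{y=0,\tau=0\}$, and its rate of decay in $h$ is an absolute constant.

\begin{lemma}\label{lem_inner}
Let $\kappa>0$ and
$$
\rho=\sqrt{y^2+\tfrac14|\tau|^2+e^{h/4}},\qquad\eta=\kappa e^{3s/4},\qquad\psi=\eta\rho .
$$
There is an absolute constant $\rho_0\in(0,1/2)$ such that $\cM\psi>0$ wherever $\rho\le\rho_0$ and $\eta\le\rho_0$.
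\end{lemma}

\begin{proof}
\emph{Step 1: the linearized operator.} For $a\ne0$ let $\ell_a$ be the linear part of $N_a$. Thus $\ell_j=d^{-1/2}\tau_j$ for $1\le j\le d$, $\ell_{d+1}=y$, and the other $\ell_a$ vanish. Set
$$
Z_a=V_a-\ell_a\partial_y,\qquad\cL=\sum_{a\ne0}Z_a^2-Z_{d+1}.
$$
In particular,
$$
Z_j=d^{-1/2}(y\partial_{\tau_j}-\tau_j\partial_y),\qquad Z_{d+1}=\partial_s-y\partial_y,\qquad Z_*=\partial_h .
$$
The first order term of $\cL$ is the drift mentioned in the Introduction.

Let $\theta=y^2/\rho^2$. From $Z_{d+1}\psi=(\frac34-\theta)\psi$ and $Z_{d+1}\theta=-2\theta+2\theta^2$ we obtain
$$
\frac{(Z_{d+1}^2-Z_{d+1})\psi}{\psi}=-\frac3{16}+\frac32\theta-\theta^2 .
$$
For the other fields we use $Z^2\rho\le Z^2(\rho^2)/(2\rho)$. Since $Z_j^2(\rho^2)=-\frac3{2d}(y^2-\tau_j^2)$ and $|\tau|^2\le4\rho^2$,
$$
\sum_{j=1}^d\frac{Z_j^2\psi}{\psi}\le-\frac34\theta+\frac3d,\qquad\frac{Z_*^2\psi}{\psi}\le\frac1{32}.
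$$
The remaining $Z_a$ annihilate $\psi$. As $\frac34\theta-\theta^2\le\frac9{64}$ and $d=256$, we conclude that
\begin{equation}\label{Lpsi}
\frac{\cL\psi}{\psi}\le-\frac3{16}+\frac9{64}+\frac3{256}+\frac1{32}=-\frac1{256}.
\end{equation}

\emph{Step 2: the nonlinear terms.} We work where $\rho$ and $\eta$ are small, and write $F=O_1(\mu)$ if
$$
|F|+\rho|\partial_yF|+\sum_{a\ne0}|V_aF|\le C\mu
$$
with an absolute constant $C$. Note that $O_1(\mu)O_1(\mu')=O_1(\mu\mu')$.

The function $\rho$ is a Euclidean norm in the variables $(y,\tau,e^{h/8})$. The fields $V_a$, $a\ne0$, preserve the degree of homogeneity in these variables, while $\partial_y$ lowers it by one. Therefore, for $a\ne0$,
$$
V_a\psi=O_1(\psi),\quad\partial_y\psi=O_1(\eta),\quad N_0=1+O_1(\rho^2),\quad N_a=\ell_a+O_1(\rho^2).
$$
In particular $p_0=1+O_1(\eta+\rho)$ is positive. For $a\ne0$ put $w_a=N_a/N_0$ and $w_a+e_a=p_a/p_0$. Then $w=\ell+O_1(\rho^2)$ and
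$$
e_a=\frac{w_a\partial_y\psi-V_a\psi}{p_0}=-Z_a\psi+O_1\big((\eta+\rho)\psi\big).
$$
Now $\nu=\Theta(w)$ and $n=p/|p|=\Theta(w+e)$, where $\Theta(w)=(1,w)/\sqrt{1+|w|^2}$. Both $w$ and $e$ are $O_1(\rho)$, so Taylor's formula with integral remainder gives
$$
\begin{aligned}
n_a-\nu_a&=e_a+O_1(\rho^2\psi)=-Z_a\psi+O_1\big((\eta+\rho)\psi\big)\qquad(a\ne0),\\
n_0-\nu_0&=-w\cdot e+O_1(\psi^2+\rho^3\psi)=\sum_{a\ne0}\ell_aZ_a\psi+O_1\big((\eta+\rho)\rho\psi\big).
\end{aligned}
$$
By \eqref{minimal}, $\cM\psi=\sum V_a(n_a-\nu_a)$. Moreover $\partial_y\ell_a=0$, except for $\partial_y\ell_{d+1}=1$. Hence
$$
\cM\psi=\sum_{a\ne0}\big[\partial_y(\ell_aZ_a\psi)-V_aZ_a\psi\big]+O\big((\eta+\rho)\psi\big)=-\cL\psi+O\big((\eta+\rho)\psi\big).
$$
By \eqref{Lpsi}, this is positive if $\rho_0$ is small enough.
\end{proof}

We can now produce steep solutions of the model equation on the domain
$$
\Omega_R=\big\{|y|<R,\ |\tau|<R^2,\ |s|<R,\ |\xi|<R,\ |t|<R^8\big\}.
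$$

\begin{proposition}\label{prop_model}
For each sufficiently large $R$ there is $\eps\in(0,1/2)$ with the following property. Let $Y_1,\dots,Y_k$ be smooth divergence-free fields with $\sum\|Y_l\|_{C^1(\overline\Omega_R)}\le\eps$, and suppose that $\mathcal F=\{X_a\}\cup\{Y_l\}$ spans $\R^{d+5}$ at each point. Then there exist $u\in C^\infty(\Omega_R)$ and a point $P_0$ with $|P_0|\le1$ such that
$$
\cQ_{\mathcal F}u=0,\qquad|u|\le23R^4,\qquad X_0u(P_0)\ge e^{R^4/8}.
$$
\end{proposition}

\begin{proof}
Throughout, $x$ ranges in the closure of the base of $\Omega_R$. Set $h_2=5R^2$, $h_3=h_2+21R^4$, and consider
$$
\begin{aligned}
\psi_1&=\rho_0e^{-R}e^{3s/4}\rho\qquad\text{on }\{\rho\le\rho_0\},\\
\psi_2&=\tfrac12\log(1+\Phi),\qquad\text{where }\Phi=e^{(h-h_2)/(2R)}\cos(\xi_1/R),\\
\psi_3&=(2R+\Lambda)(2R^2-|\xi|^2),\qquad\text{where }\Lambda=e^{(h-h_3)/(10R)}.
\end{aligned}
$$
All three are positive and have positive derivative in $h$.

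\emph{Step 1: $\cM\psi_i>0$.} For $\psi_1$ this is Lemma \ref{lem_inner}, since $|s|\le R$.

The function $\Phi$ is strictly superharmonic, so $\Delta\psi_2+2g^2<0$. It is also log-concave, so $\Delta_\perp\psi_2\le0$. Since $3|y|\le2\lambda^2$, formula \eqref{Mouter} gives $\cM\psi_2>0$.

The Hessian of $\psi_3$, evaluated on $(\alpha,\beta)\in\R^2\times\R$, is at most
$$
-(4R+2\Lambda)|\alpha|^2+\tfrac25\Lambda|\alpha||\beta|+\tfrac1{50}\Lambda\beta^2\le-(4R+\Lambda)|\alpha|^2+\Lambda\beta^2 .
$$
Hence $\Delta\psi_3<0$ and $\Delta_\perp\psi_3\le-4R$. Since $3|y|\le3R$, \eqref{Mouter} gives $\cM\psi_3>0$.

\emph{Step 2: pasting.} Let $\psi$ be the minimum of $\psi_3$, of $\psi_2$ where $h\le h_3$, and of $\psi_1$ where $\rho\le\rho_0$. On $\{h=h_3\}$, using $\cos1>1/2$,
$$
\psi_2\ge\tfrac{21}4R^3-\tfrac12\log2>5R^3\ge\psi_3 .
$$
On $\{\rho=\rho_0\}$ we have $h<0$, and so for large $R$
$$
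\psi_2\le\tfrac12e^{-5R/2}<\rho_0^2e^{-2R}\le\psi_1 .
$$
Thus neither $\psi_1$ nor $\psi_2$ attains the minimum on the boundary of the region where it is used. It follows that $\psi$ is locally a minimum of some of the $\psi_i$. In particular, it is continuous and strictly increasing in $h$, with range $(0,+\infty)$.

For $t>0$ define $v(x,t)$ by $t=\psi(x,v)$. Since $\psi\ge R^2e^{R/10}>R^8$ at $h=h_3+R^2$, we have $v<h_3+R^2$ on $\Omega_R\cap\{t>0\}$. Put $K=23R^4$ and
$$
\underline u=\begin{cases}\max\{-K,\ v+R^4+1\}&\text{if }t>0,\\-K&\text{if }t\le0.\end{cases}
$$
Then $\underline u$ is continuous on $\Omega_R$ and $|\underline u|\le K$. Let $v_i$ be the inverse of $\psi_i$ with respect to $h$. At each point where $\underline u>-K$, one of the functions $v_i+R^4+1$ touches $\underline u$ from below. By Lemma \ref{lem_M} and Step 1, $\cQ_0v_i>0$ there.

The map $\iota(y,\tau,s,\xi,t)=(-y,-\tau,s,\xi,-t)$ sends each $X_a$ to $\pm X_a$, so it commutes with $\cQ_0$. Hence $\overline u=-\underline u\circ\iota$ is an upper barrier in the analogous sense. Since $\underline u=-K$ for $t\le0$ and $\overline u=K$ for $t\ge0$, we have $\underline u\le\overline u$.

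\emph{Step 3: the solution.} Only a compact range of $h$ is involved in the set $\{\underline u>-K\}$. So, for fixed $R$, the touching functions are uniformly bounded in $C^2$, and their strict inequalities are uniform. These inequalities therefore persist for $\cQ_{\mathcal F}$ if $\eps$ is small. Proposition \ref{prop_perron} below gives a smooth solution with $\underline u\le u\le\overline u$.

The integral curve of $X_0$ through the origin is $\gamma(y)=(y,0,0,0,y+y^3/3)$. Let $\sigma=e^{-R^4/8}$. At $x=(\sigma,0,0,0)$ and $h=-R^4$ we have $\rho=\sqrt2\sigma\le\rho_0$, so $\psi\le\psi_1<\sigma$. Therefore $v(\gamma(\sigma))>-R^4$, and $u(\gamma(\sigma))>1$. Since $\iota(\gamma(\sigma))=\gamma(-\sigma)$, also $u(\gamma(-\sigma))<-1$. By the mean value theorem, $X_0u\ge1/\sigma$ at some point $P_0$ of $\gamma([-\sigma,\sigma])$.
\end{proof}

\subsection*{Proof of Theorem \ref{teo_main}}

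Give weight $1$ to $y,s,\xi_i$, weight $2$ to $\tau_j$ and weight $7$ to $t$. Each $N_a$ has weighted degree at most $6$. Thus each of the fields $X_a,\partial_{\tau_j},\partial_t$ lowers the weighted degree of polynomials by at least one. Consequently, they generate a nilpotent Lie algebra of step at most $7$, made of complete and divergence-free fields. Let $m=A+d+2$ be their number, and let $\GG$ be the free Carnot group of step $7$ with generators $E_1,\dots,E_m$.

Given $H$ large, define $R$ by $H=46R^3$. Let $\mathcal F=\{F_1,\dots,F_m\}$ consist of the $X_a$ and of small positive multiples of $\partial_{\tau_j},\partial_t$, chosen so that Proposition \ref{prop_model} applies. It yields $u$ and $P_0$.

For $\mu>0$, the assignment $E_i\mapsto\mu F_i$ extends to a Lie algebra homomorphism, which integrates to a right action of $\GG$ on $\R^{d+5}$. The map $\pi(g)=P_0\cdot g$ satisfies
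$$
E_i(f\circ\pi)=\mu(F_if)\circ\pi\qquad\text{for every smooth }f .
$$

We claim that $\pi(B_{R/(2\mu)})\subset\Omega_R$. Indeed, each point of this image is reached from $P_0$ in time less than $R/2$ along a curve with velocity $\sum c_iF_i$, where $|c|\le1$. As long as the curve lies in $\Omega_R$,
$$
|\dot y|,|\dot s|,|\dot\xi|\le\tfrac32,\qquad|\dot\tau|\le R,\qquad|\dot t|\le\lambda+1\le CR^6 .
$$
So for large $R$ it cannot reach $\partial\Omega_R$.

Therefore $\tilde u=\mu^{-1}u\circ\pi$ is smooth on $B_{R/(2\mu)}$. Since $E_i\tilde u=(F_iu)\circ\pi$, it solves \eqref{MS}, and
\begin{equation}\label{final}
|\tilde u|\le\frac{23R^4}{\mu}=H\,\frac R{2\mu},\qquad|\nabla_0\tilde u(o)|\ge e^{R^4/8}.
\end{equation}
Choosing $\mu=R/2$ we obtain \eqref{counter}, with $c=46^{-4/3}/8$. \qed

\subsection*{Proof of Corollary \ref{cor_riem}}

Take an orthonormal basis $\{E_i\}$ of $\mathfrak g$ whose first $m$ vectors span $[\mathfrak g,\mathfrak g]^\perp$. These $m$ vectors are again free generators of $\mathfrak g$. As $\GG$ is unimodular, the Riemannian minimal surface equation is $\cQ_{\{E_i\}}u=0$.

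Define the homomorphism $E_i\mapsto\mu F_i$, $i\le m$, as above, with $\mu=R/(2L)$. Here the multiples of $\partial_{\tau_j},\partial_t$ are taken so that their norms add up to less than $\eps$. For $i>m$ the vector $E_i$ is a combination of brackets. Its image is therefore $\mu F_i$, where $F_i$ is divergence-free and $\|F_i\|_{C^1(\overline\Omega_R)}=O(\mu)$ as $\mu\to0$. If $L$ is large, Proposition \ref{prop_model} applies to the whole family $\{F_i\}$. The argument leading to \eqref{final} is then unchanged. \qed

\begin{question}
Is $|\nabla_0u(o)|$ bounded by some function of $\sup_{B_1}|u|$ on every Carnot group? What is the smallest step in which \eqref{BDM} fails?
\end{question}

\section{Proof of Theorem \ref{teo_slow}}

We may assume $Q\ge2$. Besides $|B_R|=CR^Q$, we use the Sobolev and Poincar\'e inequalities \cite{GN}
$$
\|v\|_{Q/(Q-1)}\le C\|\nabla_0v\|_1,\qquad\int_{B_1}|v-v_{B_1}|\le C\int_{B_1}|\nabla_0v|,
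$$
valid for Lipschitz $v$, compactly supported in the first one. Set $T(p)=p/\sqrt{1+|p|^2}$ and $\Gamma(t)=\min\{t,t^2\}$. For $|a|\le1$, the increment $T_a(p)=T(a+p)-T(a)$ satisfies
\begin{equation}\label{struct}
T_a(p)\cdot p\ge C^{-1}\Gamma(|p|),\qquad|T_a(p)|^2+|T_a(p)-DT(a)p|\le C\Gamma(|p|).
\end{equation}
Call $w$ \emph{admissible} if $w=\pm(u-a\cdot z)+\mathrm{const}$, where $u$ solves \eqref{MS} and $|a|\le1$. Let $w\ge0$ be admissible on $B_{\rho'}$, and test the equation with $\zeta^2(k-w)_+$ for a cut-off $\zeta$. By \eqref{struct}, for $\rho<\rho'$,
\begin{equation}\label{cacc}
J:=\int_{B_\rho\cap\{w<k\}}\Gamma(|\nabla_0w|)\le\frac{Ck^2}{(\rho'-\rho)^2}\big|B_{\rho'}\cap\{w<k\}\big| .
\end{equation}
Since $t\le\sqrt{\Gamma(t)}+\Gamma(t)$, we also have
\begin{equation}\label{L1}
\int_S|\nabla_0w|\le\sqrt{|S|J}+J\qquad\text{for }S\subset B_\rho\cap\{w<k\}.
\end{equation}

\begin{lemma}\label{lem_growth}
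For each $\theta\in(0,1)$ there is $\sigma>0$ with the following property. If $w\ge0$ is admissible on $B_{2\rho}(x)$, $0<M\le\rho$ and $|B_\rho(x)\cap\{w\ge M\}|\ge\theta|B_\rho|$, then $w\ge\sigma M$ on $B_{\rho/2}(x)$.
\end{lemma}

\begin{proof}
By invariance we can take $x=o$ and $\rho=1$. Let $k_j=2^{-j}M$ and $m_j=|B_1\cap\{w<k_j\}|$. The function $\min\{(k_j-w)_+,k_{j+1}\}$ vanishes on a fraction $\theta$ of $B_1$. By the Poincar\'e inequality, \eqref{cacc} and \eqref{L1},
$$
m_{j+1}\le C_\theta\big(\sqrt{m_j-m_{j+1}}+2^{-j}\big).
$$
Squaring and summing, $jm_j^2\le C_\theta'$. Fix $j$, put $k=k_j\le1$, and define
$$
\rho_i=\tfrac12(1+2^{-i}),\qquad U_i=|B_{\rho_i}\cap\{w<k\rho_i\}| .
$$
Apply the Sobolev inequality to $(k\rho_i-w)_+$ times a cut-off. Using \eqref{cacc} and \eqref{L1} we get
$$
2^{-i-2}k\,U_{i+1}^{1-1/Q}\le C4^ik\,U_i .
$$
Hence $U_i\to0$ if $U_0=m_j$ is below a constant depending only on $\GG$. This holds for some $j=j(\theta)$, and then $w\ge k_j/2$ on $B_{1/2}$.
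\end{proof}

\begin{lemma}\label{lem_density}
If $u$ solves \eqref{MS} on $B_\rho(x)$, then $|B_\rho(x)\cap\{u>u(x)-\rho\}|\ge C^{-1}\rho^Q$.
\end{lemma}

\begin{proof}
Take $x=o$, $\rho=1$ and $u(o)=1$. With $\rho_i$ as above, let
$$
k_i=1-\rho_i,\qquad U_i=|B_{\rho_i}\cap\{u>k_i\}|,\qquad v=\min\{(u-k_i)_+,2^{-i-2}\}.
$$
Let $\zeta$ be a cut-off between $B_{\rho_{i+1}}$ and $B_{\rho_i}$, and test \eqref{MS} with $\zeta v$. From $|T|\le1$ and $|p|\le T(p)\cdot p+1$ we obtain $\int|\nabla_0(\zeta v)|\le CU_i$. By the Sobolev inequality,
$$
2^{-i-2}U_{i+1}^{1-1/Q}\le CU_i .
$$
If $U_0$ were small, we would get $U_i\to0$, so $u\le1/2$ on $B_{1/2}$. This contradicts $u(o)=1$.
\end{proof}

\begin{proposition}\label{prop_flat}
There exist $\vartheta\in(0,1/4)$ and $\eps_1,C_1>0$ with the following property. Suppose that $u$ solves \eqref{MS} on $B_1$, $u(o)=0$, $|a|\le1$ and $|u-a\cdot z|\le\eps\le\eps_1$. Then, for some $a'$ with $|a'-a|\le C_1\eps$,
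$$
|u-a'\cdot z|\le\eps\vartheta^{3/2}\qquad\text{on }B_\vartheta .
$$
\end{proposition}

\begin{proof}
The operators $L_a=\sum DT(a)_{ij}E_iE_j$, $|a|\le1$, form a compact family of sub-Laplacians, so H\"ormander's estimates \cite{Hor} hold uniformly in $a$. Hence there is $C_1$ such that each continuous distributional solution of $L_aw=0$ on $B_{1/2}$, with $|w|\le1$ and $w(o)=0$, is smooth and satisfies
$$
|\nabla_0w(o)|\le C_1,\qquad|w-\nabla_0w(o)\cdot z|\le C_1r^2\quad\text{on }B_{1/4}.
$$
Fix $\vartheta$ with $2C_1\vartheta^{1/2}\le1$. Suppose that the claim fails along sequences $u_k$, $a_k\to a$, $\eps_k\to0$, and let $w_k=(u_k-a_k\cdot z)/\eps_k$.

Take $x\in B_{1/2}$ and $\eps_k\le\rho\le1/4$. Apply Lemma \ref{lem_growth} with $\theta=1/2$ and with $M$ equal to half the oscillation of $\eps_kw_k$ on $B_{2\rho}(x)$. It gives
$$
\mathop{\mathrm{osc}}_{B_{\rho/2}(x)}w_k\le\Big(1-\frac\sigma2\Big)\mathop{\mathrm{osc}}_{B_{2\rho}(x)}w_k .
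$$
Thus $|w_k(x)-w_k(x')|\le C(r(x^{-1}x')+\eps_k)^\alpha$ on $B_{1/2}$, for some $\alpha>0$. A subsequence converges uniformly on $B_{1/2}$ to a continuous $w$.

By \eqref{cacc}, $\int_{B_{1/2}}\Gamma(\eps_k|\nabla_0w_k|)\le C\eps_k^2$. Together with the equation and \eqref{struct}, this gives $\int w_kL_{a_k}\phi=O(\eps_k)$ for each $\phi\in C_c^\infty(B_{1/2})$. Hence $L_aw=0$. Then $a'=a_k+\eps_k\nabla_0w(o)$ has the required property for large $k$, a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{teo_slow}}

By scaling, let $R=1$ and $u(o)=0$. Fix $\delta\in(0,1/4)$ such that $8\delta\le\eps_1$ and $8\delta C_1\le1-\vartheta^{1/2}$.

Suppose that $u(x)\ge2\delta$ for some $x\in B_{1/4}$. By Lemma \ref{lem_density}, $\{u>\delta\}$ fills a fraction $\theta=\theta(\delta)$ of $B_{1/2}$. Lemma \ref{lem_growth}, applied to $u+\eps_0$ with $\rho=1/2$ and $M=\delta$, then gives $\eps_0\ge\sigma\delta$. We choose $\eps_0<\min\{\sigma,1\}\delta$ to exclude this. Hence $|u|\le2\delta$ on $B_{1/4}$.

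Rescale $B_{1/4}$ to $B_1$ and iterate Proposition \ref{prop_flat}, starting from $a_0=0$. We obtain vectors $a_j$ with $|a_j|\le1$ and
$$
|a_{j+1}-a_j|\le8\delta C_1\vartheta^{j/2},\qquad|u-a_j\cdot z|\le8\delta\vartheta^{3j/2}\quad\text{on }B_{\vartheta^j}.
$$
Their limit $a$ satisfies $|a|\le1$ and $|u-a\cdot z|\le Cr^{3/2}$. Therefore $a=\nabla_0u(o)$, and \eqref{taylor} follows.

For an entire solution as in the statement, \eqref{taylor} holds along a sequence $R\to+\infty$. Thus $u=u(o)+a\cdot z$. For such a function $R^{-1}\sup_{B_R}u_-\to|a|$, which proves the last assertion. \qed

\section{Appendix}

We give here the existence result used in Proposition \ref{prop_model}. It rests on the following standard facts about the minimal surface equation on a Riemannian manifold, see \cite{Spruck, RT}:
\begin{itemize}
\item[(i)] the weak and the strong comparison principles hold;
\item[(ii)] on sufficiently small geodesic balls, the Dirichlet problem is solvable for all continuous data;
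\item[(iii)] a uniformly bounded family of solutions is precompact in $C^\infty_{\mathrm{loc}}$.
\end{itemize}

\begin{proposition}\label{prop_perron}
Let $\Omega\subset\R^n$ be open, and let $\mathcal F$ be a finite family of smooth divergence-free fields that spans $\R^n$ at each point. Let $\underline u\le\overline u$ be continuous on $\Omega$, with values in $[-K,K]$. Suppose that
\begin{itemize}
\item[-] at each point where $\underline u>-K$, $\underline u$ is touched from below by a smooth $v$ with $\cQ_{\mathcal F}v>0$ at that point;
\item[-] at each point where $\overline u<K$, $\overline u$ is touched from above by a smooth $v$ with $\cQ_{\mathcal F}v<0$ at that point.
\end{itemize}
Then there is $u\in C^\infty(\Omega)$ with $\cQ_{\mathcal F}u=0$ and $\underline u\le u\le\overline u$.
\end{proposition}

\begin{proof}
Let $g$ be the Riemannian metric dual to $\sum_{F\in\mathcal F}F\otimes F$, and write Lebesgue measure as $f\,\mathrm{dvol}_g$. Endow $M=\Omega\times\mathbb S^1$ with the metric $g+f^2\mathrm d\theta^2$. The fields are divergence-free, so the mean curvature operator of $M$ acts as $\cQ_{\mathcal F}$ on functions independent of $\theta$.

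Call $v\in C^0(M)$ a subfunction if, for each open $U\Subset M$, each solution $w\in C^2(U)\cap C^0(\overline U)$ with $v\le w$ on $\partial U$ satisfies $v\le w$ on $U$. We claim that $\underline u$ is a subfunction. Otherwise $\underline u-w$ has a positive maximum at an interior point. Since $w\ge-K$ by (i), we have $\underline u>-K$ there. If $v$ is the touching function, $v-w$ has a local maximum at this point, so $\cQ_{\mathcal F}v\le0$ by ellipticity. This is a contradiction. In the same way, $\overline u$ is a superfunction.

Let $\mathcal S$ be the set of subfunctions lying between $\underline u$ and $\overline u$. It is closed under maxima. By (i) and (ii), it is also closed under replacement, on a small ball, by the solution with the same boundary values. By (i) and (iii), Perron's argument (\cite{GT}, Section 2.8) shows that $u=\sup\mathcal S$ is a smooth solution. Since $\mathcal S$ is invariant under the rotations of $\mathbb S^1$, $u$ does not depend on $\theta$.
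\end{proof}

\end{document}
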